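\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[An elementary proof for dihedral quotients]
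{An elementary computation of the Donaldson--Thomas invariants of dihedral quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula of Mozgovoy and Reineke for the motivic Donaldson--Thomas invariants of even dihedral quotients of $\bC^3$. In place of the representation theory of affine quivers, it iterates one operation, which replaces the sum of two subspaces by their intersection.
\end{abstract}
\maketitle

\section{Introduction}

Motivic Donaldson--Thomas invariants \cite{BBS,KS} refine the sheaf counts of \cite{Thomas}. For a symmetric quiver with potential, they are the exponents in a product expansion of one generating series.

This expansion was found for $\bC^3$ in \cite{BBS}, for the conifold in \cite{MMNS}, for products of a line with a Kleinian singularity in \cite{Moz}, and for toric small resolutions in \cite{MN}. Mozgovoy and Reineke \cite{MR} found it for the quotient of $\bC^3$ by the dihedral group of order $4\ell$, where it is governed by the root system $\hat D_{\ell+2}$. Their proof is the only one we know of. It writes the series as a sum over the representations of an affine quiver, weighted by an interaction form. This form is then evaluated using the Dlab--Ringel classification \cite{DR}, Auslander--Reiten duality, and the action of the Auslander--Reiten translation on dimension vectors.

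Here we prove the same statement, Theorem \ref{thm:main}, for all $\ell\ge1$ and without any of these tools. The only indecomposable objects that occur are Jordan blocks. Besides general properties of motivic classes, we quote the dimensional reduction formula, two identities of Euler, and the Feit--Fine formula for commuting matrices.

We begin with the same cut as \cite{MR}, after which the series counts chains of $\bC[z]$-modules. The main observation is that, by factoring each map through its image and transposing the surjection, one can count zigzags of \emph{inclusions} instead. In a zigzag we replace sums by intersections. This splits off an explicit factor and leaves a zigzag again. Only the zigzags of isomorphisms survive the iteration, and these are counted by the Jordan normal form.

The ingredients have well-known sources. Passing from a sum to an intersection is a reflection functor of Bernstein, Gelfand and Ponomarev \cite{BGP}. Lemma \ref{lm:ext} is the multiplicativity of Reineke's integration map \cite{Rei}. The iteration is modelled on the reflection of vertex operators between two free boundaries, which is used for Schur processes in \cite{BCC,BBNV}; Hall--Littlewood processes with free boundaries are studied in \cite{HW}. That a graded module should behave like such a boundary was suggested by Warnaar's identity \cite{War}. Young \cite{Young} had used vertex operators for the numerical invariants of $\bC^3/(\bZ_2\times\bZ_2)$. Finally, counting by generalized eigenspaces and Jordan blocks follows \cite{FF,MMNS,MN}.

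Section \ref{sec:rec} fixes conventions and records some standard series. Section \ref{sec:mckay} passes from the McKay quiver to chains. Section \ref{sec:comp} contains the computation. The theorem is stated and deduced in Section \ref{sec:main}, where we also write out the first steps for $\bZ_2\times\bZ_2$.

\section{Recollections on motivic generating series}\label{sec:rec}

\subsection{Motivic classes}
Put $q=[\mathbb A^1]$, $v=-q^{1/2}$ and
\[R=K_0(\mathrm{Var}_\bC)[q^{\pm1/2},\,(1-q^i)^{-1}:i\ge1].\]
A stack of finite type with affine stabilizers has a class in $R$, see \cite[\S3]{Bri}. This class is additive over stratifications and multiplicative over products. It is preserved by morphisms that induce an equivalence on $\bC$-points. If $H$ is the unit group of a finite-dimensional algebra, then $H$ is special, so a quotient stack $X/H$ has class $[X]/[H]$. We write $(q^{-1})_n=\prod_{i=1}^n(1-q^{-i})$, so that $[\GL_n]=q^{n^2}(q^{-1})_n$.

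\subsection{DT invariants and cuts}
Let $(Q,W)$ be a quiver with potential and let $\chi_Q$ be its Euler form. Let $\cA(t)$ be the generating series of the virtual motives of the stacks of representations of the Jacobian algebra. Suppose that $I$ is a cut, that is, a set of arrows meeting each term of $W$ exactly once. Let $\cM_{I,d}$ be the stack of $d$-dimensional representations of $Q\setminus I$ satisfying $\partial W/\partial a=0$ for all $a\in I$. Dimensional reduction \cite[Prop.~1.14]{MMNS} states that
\begin{equation}\label{eq:cut}
\cA(t)=\sum_{d\in\bN Q_0}v^{\chi_Q(d,d)+2\sum_{(a:i\to j)\in I}d_id_j}\,[\cM_{I,d}]\,t^d .
\end{equation}
When the coefficients are rational functions of $q^{1/2}$, the DT invariants $\Omega_d$ are defined by
\[
\cA(t)=\Exp\Bigl(\frac{\sum_d\Omega_d(q)t^d}{q-1}\Bigr),\qquad
\Exp f(q^{1/2},t)=\exp\sum_{n\ge1}\frac{f(q^{n/2},t^n)}{n}.
\]

\subsection{The quivers \texorpdfstring{$C_1$ and $C_2$}{C1 and C2}}
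By a \emph{module} we mean a finite-dimensional vector space with an endomorphism $z$. A \emph{grading} of a module is an involution $s$ with $sz=-zs$. Modules are the representations of the one-loop quiver $C_1$, whose Euler form is zero. Graded modules are the representations of the oriented two-cycle $C_2$, whose Euler form is symmetric and takes the value $(\tr s)^2$ on a graded module. The generating series of these two quivers are
\[
E(u)=\sum_{n\ge0}\frac{u^n}{(q^{-1})_n},\qquad
F(u_1,u_2)=\sum_{a,b\ge0}\frac{v^{-(a-b)^2}u_1^au_2^b}{(q^{-1})_a(q^{-1})_b}.
\]
The second formula below also appears in \cite[\S2]{MR}.

\begin{lemma}\label{lm:EF}
We have
\[
E(u)=\Exp\Bigl(\frac{qu}{q-1}\Bigr),\qquad
F(u_1,u_2)=\Exp\Bigl(\frac{qu_1u_2-q^{1/2}(u_1+u_2)}{q-1}\Bigr).
\]
\end{lemma}

\begin{proof}
Euler's two identities are the first formula and
\[H(u):=\sum_{n\ge0}\frac{v^{-n^2}u^n}{(q^{-1})_n}=\Exp\Bigl(\frac{-q^{1/2}u}{q-1}\Bigr).\]
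Counting $a\times b$ matrices according to their rank $n$ gives
\[
\frac1{(q^{-1})_a(q^{-1})_b}=\sum_{n+i=a,\ n+j=b}\frac{q^{-ij}}{(q^{-1})_n(q^{-1})_i(q^{-1})_j}.
\]
Since $v^{-(i-j)^2}q^{-ij}=v^{-i^2-j^2}$, we get $F(u_1,u_2)=E(u_1u_2)H(u_1)H(u_2)$.
\end{proof}

The next lemma says that enlarging a module in all possible ways multiplies a generating series by $E$, or by $F$ in the graded case.

\begin{lemma}\label{lm:ext}
Let $C$ be $C_1$ or $C_2$, with Euler form $\chi$ and stacks of representations $\cM_a$. Given $\cX\to\cM_a$, let $\cX_b$ parametrize a point of $\cX$ together with an embedding of its representation into one of dimension vector $a+b$. Then
\[v^{\chi(a+b,a+b)}[\cX_b]=v^{\chi(a,a)}[\cX]\cdot v^{\chi(b,b)}[\cM_b].\]
\end{lemma}

\begin{proof}
Write the larger representation in block triangular form. Over $\cX\times\cM_b$, the off-diagonal blocks of the arrows form a vector bundle of rank $\sum_{i\to j}b_ia_j$. The stack $\cX_b$ is its quotient by the bundle of off-diagonal base changes, which has rank $\sum_ib_ia_i$. Hence $[\cX_b]=q^{-\chi(b,a)}[\cX][\cM_b]$, and the claim follows because $\chi$ is symmetric.
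\end{proof}

We will also use the Feit--Fine formula \cite{FF} in its motivic form \cite{BBS,BM}:
\begin{equation}\label{eq:FF}
\sum_{n\ge0}\frac{[\{(A,B)\in\End(\bC^n)^2:AB=BA\}]}{[\GL_n]}\,u^n=\prod_{n\ge1}E(qu^n).
\end{equation}

\section{McKay quivers and chains of modules}\label{sec:mckay}

\subsection{The quiver with potential}
Fix $\ell\ge1$, and put $r=\ell+2$ and $\zeta=e^{\pi i/\ell}$. The dihedral group $G=D_{2\ell}\subset\SL_3(\bC)$ of order $4\ell$ is generated by
\[
c=\begin{pmatrix}\zeta&0&0\\0&\zeta^{-1}&0\\0&0&1\end{pmatrix},\qquad
s=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix}.
\]
Let $(Q,W)$ be its McKay quiver with potential \cite[\S4.4]{Gin}. The vertices $0,\dots,r$ are the irreducible representations of $G$, and $\alpha_0,\dots,\alpha_r$ is the corresponding basis of $\bZ Q_0$. The vertices $0,1,r-1,r$ are the characters with $(c,s)=(1,1),(1,-1),(-1,1),(-1,-1)$. For $i\in\bZ$, let $\tau_i\in\bZ Q_0$ be the class of the representation induced from $c\mapsto\zeta^i$. We number the other vertices so that
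\[
\tau_0=\alpha_0+\alpha_1,\qquad \tau_i=\alpha_{i+1}\quad(0<i<\ell),\qquad \tau_\ell=\alpha_{r-1}+\alpha_r.
\]
Note that $\tau_{-i}=\tau_i=\tau_{i+2\ell}$.

A representation of $Q$ is a $G$-representation $M$ with a $G$-map $M\to M\otimes\bC^3$. Equivalently, $M$ carries three operators $x,y,z$ with
\[cx=\zeta xc,\qquad y=sxs,\qquad cz=zc,\qquad sz=-zs.\]
The potential is obtained by iterating this map three times and applying the determinant. Thus $\tr W$ is a non-zero constant times $\tr y(zx-xz)$.

\subsection{Generating series in terms of chains}
A \emph{chain} is a sequence of module maps
\[M_0\to M_1\to\dots\to M_\ell\]
together with gradings $s$ of $M_0$ and $s'$ of $M_\ell$. The maps are not required to respect the gradings. The dimension vector $d\in\bN Q_0$ of a chain lists the dimensions of the two eigenspaces of $s$, of $M_1,\dots,M_{\ell-1}$, and of the two eigenspaces of $s'$. For any object carrying two such gradings we write
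\[k=\tr s,\qquad k'=\tr s'.\]
For a chain, $k=d_0-d_1$ and $k'=d_{r-1}-d_r$.

\begin{lemma}\label{lm:chains}
Let $\mathcal C_d$ be the stack of chains of dimension vector $d$. Then
\[\cA(t)=\sum_dv^{k^2+k'^2}[\mathcal C_d]\,t^d.\]
\end{lemma}

\begin{proof}
Let $M_i$, for $i\in\bZ/2\ell$, be the $\zeta^i$-eigenspace of $c$ in $M$. The operators have components
\[x_i:M_{i-1}\to M_i,\qquad y_i:M_i\to M_{i-1},\qquad z_i:M_i\to M_i.\]
The element $s$ identifies $M_i,x_i,z_i$ with $M_{-i},y_{1-i},-z_{-i}$. So a representation of $Q$ consists of modules $(M_i,z_i)$ for $0\le i\le\ell$, the first and last of them graded, and of arbitrary linear maps $x_i,y_i$ for $1\le i\le\ell$. The arrows of $Q$ are the blocks of $x_i,y_i,z_i$ with respect to the two gradings. The summands $M_{i-1}$ and $M_{-i}$ contribute equally to the trace of $y(zx-xz)$, hence
\[\tr y(zx-xz)=2\sum_{i=1}^\ell\tr y_i(z_ix_i-x_iz_{i-1}).\]
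Thus the $y$-arrows form a cut, and its relations say that the $x_i$ are module maps. In the exponent in \eqref{eq:cut}, the sum over the cut cancels the contributions of the $x$-arrows and $y$-arrows to $\chi_Q$. What remains is the Euler form of the quiver of $z$-arrows, which is $k^2+k'^2$.
\end{proof}

\begin{remark}
Conventions for $W$ differ by dimensions of irreducible representations, which appear as factors in front of the triangles. For $\ell=1$ these factors equal $1$. For $\ell\ge2$, each $y$-arrow lies in two triangles and so joins two $z$-arrows. The resulting graph is a tree, so any non-zero factors can be removed by rescaling the $y$-arrows and $z$-arrows.
\end{remark}

\section{Computation of \texorpdfstring{$\cA(t)$}{A(t)}}\label{sec:comp}

\subsection{Coordinates for the root system}
In $\bQ Q_0$ put
\[
\delta=\tau_1+\dots+\tau_{2\ell},\qquad
\eta=\tfrac12(\alpha_0-\alpha_1),\qquad
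\eta'=\tfrac12(\alpha_{r-1}-\alpha_r).
\]
The vectors $\eta,\eta',\tau_0,\dots,\tau_\ell$ form a basis. Let $\deg$ be the linear form with $\deg\tau_i=1$ and $\deg\eta=\deg\eta'=0$; it is positive on every $\alpha_i$. Let $\Sigma$ be the involution that fixes all $\tau_i$ and negates $\eta$ and $\eta'$. It exchanges $\alpha_0$ with $\alpha_1$, and $\alpha_{r-1}$ with $\alpha_r$. For $d\in\bZ Q_0$ put
\[p(d)=d_0+d_1+d_{r-1}+d_r\pmod 2.\]
This is the parity of the sum of the coefficients of $\eta$ and $\eta'$ in $d$.

Define $\eps_a$ for odd $a\in\bZ$ by $\eps_1=\tau_0/2$ and $\eps_{2i+1}-\eps_{2i-1}=\tau_i$. Then $\eps_{-a}=-\eps_a$ and $\eps_{a+4\ell}=\eps_a+\delta$. In terms of
\[(e_1,\dots,e_r)=(\eta,\ \eps_1,\eps_3,\dots,\eps_{2\ell-1},\ \eta'+\delta/2)\]
we have $\alpha_0=e_1+e_2$, $\alpha_i=e_{i+1}-e_i$ for $0<i<r$, and $\alpha_r=\delta-e_{r-1}-e_r$. This is the usual realization of the root system $\hat D_r$, where $\hat D_3=\hat A_3$. Its real roots are the vectors $\pm e_i\pm e_j+n\delta$ with $i<j$ and $n\in\bZ$. The set $\Delta_+^\re$ consists of those of positive degree, and $\Delta_+^\im=\{n\delta:n\ge1\}$.

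For $m\ge0$ and $j\in\bZ$ with $j+m$ odd, put
\[\beta_j^m=\eps_{j+m}-\eps_{j-m}.\]
This is the sum of the $m$ consecutive $\tau_i$ centred at $j/2$. In particular $\beta_j^0=0$, $\beta_{2i}^1=\tau_i$ and $\deg\beta_j^m=m$. The definition gives
\begin{equation}\label{eq:wave}
\beta_{-j}^m=\beta_j^m=\beta_{j+4\ell}^m,\qquad
\beta_j^{m+1}+\beta_j^{m-1}=\beta_{j-1}^m+\beta_{j+1}^m
\end{equation}
whenever the terms are defined.

\begin{lemma}\label{lm:roots}
Let $m$ range over the positive integers.
\begin{enumerate}
\item Consider the vectors $\beta_j^m$ with $0<j<2\ell$ and $j+m$ odd, and the vectors $\frac m2\delta\pm\eta\pm\eta'$ with $m$ odd. Together they run once through the $d\in\Delta_+^\re$ with $p(d)=0$, and $\ell$ times through $\Delta_+^\im$.
\item The pairs $\frac12\beta_0^m\pm\eta$ and $\frac12\beta_{2\ell}^m\pm\eta'$ with $m$ odd run once through the $\Sigma$-orbits of the $d\in\Delta_+^\re$ with $p(d)=1$. The sums $\beta_0^m$ and $\beta_{2\ell}^m$ of these pairs are all distinct, and none of them is a root.
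\end{enumerate}
\end{lemma}

\begin{proof}
The $\eps_a$ run once through the vectors $\pm e_i+n\delta$ with $1<i<r$. So the real roots are
\[
\eps_a-\eps_b\quad(a\not\equiv\pm b\bmod 4\ell),\qquad
\tfrac a2\delta\pm\eta\pm\eta',\qquad
\eps_a\pm\eta,\qquad
\eps_a-\tfrac12\delta\pm\eta',
\]
with $a,b$ odd. The first two families have $p=0$, and the last two have $p=1$. Repetitions occur only in the first family. They are generated by $(a,b)\mapsto(-b,-a)$ and $(a,b)\mapsto(a+4\ell,b+4\ell)$.

Write $(a,b)=(j+m,j-m)$. These two operations become $j\mapsto-j$ and $j\mapsto j+4\ell$, and the condition on $a,b$ says that $2\ell$ divides neither $j$ nor $m$. Thus each positive root of the first family is uniquely of the form $\beta_j^m$ with $0<j<2\ell$, $m>0$ and $2\ell\nmid m$. For $m=2\ell n$ we have $\beta_j^m=n\delta$ for each of the $\ell$ odd values of $j$. This proves (1).

For (2), note that $\frac12\beta_0^m=\eps_m$ and $\frac12\beta_{2\ell}^m=\eps_{2\ell+m}-\frac12\delta$, both of degree $m/2$. Their doubles have the form $\pm2e_i+n\delta$, with $n$ even in the first case and odd in the second.
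\end{proof}

\subsection{Zigzags}
Fix $m\ge1$. Call $j$ a \emph{peak} if $j+m$ is odd, and a \emph{valley} otherwise. An \emph{$m$-zigzag} consists of modules $V_0,\dots,V_{2\ell}$, gradings $s$ of $V_0$ and $s'$ of $V_{2\ell}$, and injective module maps from each valley to the adjacent peaks:
\begin{align*}
&V_0\hookleftarrow V_1\hookrightarrow V_2\hookleftarrow\dots\hookrightarrow V_{2\ell}&&(m\text{ odd}),\\
&V_0\hookrightarrow V_1\hookleftarrow V_2\hookrightarrow\dots\hookleftarrow V_{2\ell}&&(m\text{ even}).
\end{align*}
We extend $n_j=\dim V_j$ to a function on $\bZ/4\ell$ by $n_{-j}=n_j$. All sums over peaks or valleys are taken in $\bZ/4\ell$. The \emph{weight} of an $m$-zigzag is
\begin{equation}\label{eq:weight}
w_m=k\eta+k'\eta'+\frac12\sum_{j\text{ peak}}n_j\beta_j^m-\frac12\sum_{j\text{ valley}}n_j\beta_j^{m-1}.
\end{equation}
Let $\mathcal Z^m_{n,k,k'}$ be the stack of $m$-zigzags with given invariants $n=(n_j)$, $k$, $k'$, and put
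\[\cA_m=\sum_{n,k,k'}v^{k^2+k'^2}[\mathcal Z^m_{n,k,k'}]\,t^{w_m}.\]
If $P$ and $N$ are the sums of the $n_j$ over the peaks and over the valleys, then
\begin{equation}\label{eq:deg}
2\deg w_m=P+(m-1)(P-N).
\end{equation}
Here $P\ge N$, with equality if and only if all maps of the zigzag are bijective. Hence $\cA_m$ has finitely many terms below any given degree. We work in the ring of all series with this property.

\begin{lemma}\label{lm:start}
We have $\cA(t)=\cA_1$.
\end{lemma}

\begin{proof}
Put $V_{2i}=M_i$ and factor each map of a chain through its image. This gives a diagram
\[V_0\twoheadrightarrow V_1\hookrightarrow V_2\twoheadrightarrow\dots\hookrightarrow V_{2\ell},\]
and \eqref{eq:weight} for $m=1$ is the dimension vector of the chain. By Lemma \ref{lm:chains}, it suffices to show that the stack of such diagrams with given $n,k,k'$ has the same class as $\mathcal Z^1_{n,k,k'}$. After choosing bases, both stacks are quotients of varieties of matrices by the same product of general linear groups.

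Over any field, a square matrix is conjugate to its transpose. We apply this at generic points and use Noetherian induction. This gives a finite stratification of each space of square matrices, with a regular map $z\mapsto h_z$ on each stratum such that $h_zzh_z^{-1}=z^T$. Then $f\mapsto h_z^{-1}f^Th_{z'}$ is a bijection from the surjective module maps $(V,z)\to(V',z')$ to the injective module maps $(V',z')\to(V,z)$. Applied to each surjection of the diagram, it identifies the two varieties stratum by stratum.
\end{proof}

For a peak $j$ with $0\le j\le2\ell$, define
\[
\Phi_j^m=\begin{cases}
F\bigl(t^{\beta_j^m/2+\eta},\,t^{\beta_j^m/2-\eta}\bigr)&j=0,\\[2pt]
E\bigl(t^{\beta_j^m}\bigr)&0<j<2\ell,\\[2pt]
F\bigl(t^{\beta_j^m/2+\eta'},\,t^{\beta_j^m/2-\eta'}\bigr)&j=2\ell.
\end{cases}
\]

\begin{proposition}\label{prop:step}
We have $\cA_m=\cA_{m+1}\prod_j\Phi_j^m$, where $j$ runs over the peaks with $0\le j\le2\ell$.
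\end{proposition}

\begin{proof}
If the ends are peaks, put $V_{-1}=sV_1\subset V_0$ and $V_{2\ell+1}=s'V_{2\ell-1}\subset V_{2\ell}$. Then every peak $V_j$ contains two submodules $V_{j-1}$ and $V_{j+1}$. At the ends, their sum and their intersection are graded. Call the zigzag \emph{reduced} if $V_j=V_{j-1}+V_{j+1}$ at every peak.

An arbitrary zigzag is the same as a reduced one together with an embedding of each peak into a larger module, graded at the ends. Enlarging an inner peak by dimension $b$ adds $b\beta_j^m$ to the weight, since both $j$ and $-j$ occur in \eqref{eq:weight}. Enlarging the peak $V_0$ by the dimension vector $(b_1,b_2)$ adds $b_1(\frac12\beta_0^m+\eta)+b_2(\frac12\beta_0^m-\eta)$, and similarly at the other end. By Lemma \ref{lm:ext}, $\cA_m$ is therefore $\prod_j\Phi_j^m$ times the series of reduced $m$-zigzags.

In a reduced $m$-zigzag $V$, replace each peak by
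\[V_j'=V_{j-1}\cap V_{j+1}.\]
The result is an $(m+1)$-zigzag $V'$. This construction is an equivalence, and its inverse takes pushouts. Explicitly, at an inner peak $V_j=(V_{j-1}\oplus V_{j+1})/V_j'$. At the left end
\[V_0=(V_1\oplus V_1)/\{(su,-u):u\in V_0'\},\]
with endomorphism $(z,-z)$ and with the grading that exchanges the two summands. The right end is treated in the same way.

It remains to compare the invariants. If $0$ is a peak, then $s$ exchanges the summands of $V_0/V_0'=V_{-1}/V_0'\oplus V_1/V_0'$, so it has the same trace on $V_0$ and on $V_0'$. Thus $k$ is unchanged, and so is $k'$. At each peak, $\dim V_j'+n_j=n_{j-1}+n_{j+1}$. Summing over the valleys and peaks of $V$, we obtain
\[
2w_{m+1}(V')-2w_m(V)=\sum_{j\text{ valley}}n_j(\beta_j^{m+1}+\beta_j^{m-1})-\sum_{j\text{ peak}}(n_{j-1}+n_{j+1})\beta_j^m,
\]
which vanishes by \eqref{eq:wave}. So the series of reduced $m$-zigzags is $\cA_{m+1}$.
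\end{proof}

\subsection{Modules with two gradings}
By \eqref{eq:deg}, an $m$-zigzag in which some map is not bijective has weight of degree at least $m/2$. A zigzag of bijections is a single module $V$ with two gradings $s,s'$. Since the $\beta_j^m$ sum to $m\delta$ over one period, its weight is
\[w=k\eta+k'\eta'+\tfrac12(\dim V)\,\delta\]
for every $m$. Hence $\cA_m$ converges to the series $\cA_\infty$ that counts modules with two gradings, with the factor $v^{k^2+k'^2}t^w$.

\begin{proposition}\label{prop:limit}
We have
\[
\cA_\infty=\prod_{n\ge1}E(qt^{n\delta})E(t^{n\delta})^2\cdot
\prod_{\substack{m\ge1\\ m\text{ odd}}}\ \prod_{\pm,\pm}E\bigl(t^{m\delta/2\pm\eta\pm\eta'}\bigr).
\]
\end{proposition}

\begin{proof}
Giving $s'$ is the same as giving an automorphism $g=ss'$ of the module $V$ with $sgs=g^{-1}$. Write $V=V_+\oplus V_-\oplus V_*$, where $V_\pm$ is the generalized eigenspace of $g$ for $\pm1$ and $V_*$ is the sum of the others. This decomposition is preserved by $s$, $s'$ and $z$. We have
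\[s\pm s'=s(1\pm g),\qquad s(s\pm s')=\pm(s\pm s')s'.\]
So $s$ is conjugate to $s'$ on $V_+$ and on $V_*$, and to $-s'$ on $V_-$ and on $V_*$. With $k_\pm=\tr(s|V_\pm)$, it follows that
\[k=k_++k_-,\qquad k'=k_+-k_-,\qquad v^{k^2+k'^2}=q^{k_+^2}q^{k_-^2}.\]
Therefore $\cA_\infty$ is the product of the three series obtained by imposing $V=V_+$, $V=V_-$ or $V=V_*$.

\emph{The cases $V=V_\pm$.}
Replace $g$ by $\xi=\log(\pm g)$, a nilpotent operator that anticommutes with $s$ and commutes with $z$. Let $\End V=\fg_0\oplus\fg_1$ be the decomposition into operators commuting and anticommuting with $s$, and let $\fc_i\subset\fg_i$ be the centralizer of $\xi$. The maps $[\xi,-]:\fg_0\to\fg_1$ and $[\xi,-]:\fg_1\to\fg_0$ are adjoint up to sign for the trace form, so they have equal rank. Hence
\[\dim\fc_0-\dim\fc_1=\dim\fg_0-\dim\fg_1=k^2.\]

The triple $(V,s,\xi)$ is a direct sum of graded Jordan blocks $J$, with multiplicities $\mu_J$. The algebra $\fc_0$ modulo its radical is $\prod_J\End(\bC^{\mu_J})$, so the automorphism group of the triple has class $q^{\dim\fc_0}\prod_J(q^{-1})_{\mu_J}$. The operator $z$ ranges over $\fc_1$. The triple therefore contributes
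\[
\frac{q^{k^2}q^{\dim\fc_1}\,t^{w}}{q^{\dim\fc_0}\prod_J(q^{-1})_{\mu_J}}
=\prod_J\frac{t^{\mu_Jw(J)}}{(q^{-1})_{\mu_J}},
\]
and the series is $\prod_JE(t^{w(J)})$. There are two blocks of each size, according to the sign of $s$ on a generator. They have $k=0$ if the size is even, and $k=1,-1$ if it is odd. Since $k'=\pm k$, the two cases together give
\[
\prod_{n\ge1}E(t^{n\delta})^4\cdot\prod_{m\text{ odd}}\ \prod_{\pm,\pm}E\bigl(t^{m\delta/2\pm\eta\pm\eta'}\bigr).
\]

\emph{The case $V=V_*$.}
Write $g=a+b$ with $a=\frac12(g+g^{-1})\in\fg_0$ and $b=\frac12(g-g^{-1})\in\fg_1$. Then $b^2=a^2-1$ is invertible, so $V=L\oplus bL$ for $L=\ker(s-1)$. The operators $A=a|_L$ and $B=b^{-1}z|_L$ commute, and $A^2-1$ is invertible. Conversely, any such pair $(A,B)$ determines $V=L\oplus L$ with
\[
s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
g=\begin{pmatrix}A&A^2-1\\1&A\end{pmatrix},\qquad
z=\begin{pmatrix}0&(A^2-1)B\\B&0\end{pmatrix},
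\]
and the two constructions are mutually inverse. The weight is $(\dim L)\delta$.

To count these pairs, split off from an arbitrary commuting pair the generalized eigenspaces of $A$ for $1$ and $-1$. Each of the two contributes $\prod_{n\ge1}E(t^{n\delta})$. This is the count above with ordinary Jordan blocks, where $B$ ranges over the whole centralizer of $A$. By \eqref{eq:FF}, the case $V=V_*$ gives $\prod_{n\ge1}E(qt^{n\delta})E(t^{n\delta})^{-2}$. Multiplying the three series proves the proposition.
\end{proof}

\section{The Donaldson--Thomas invariants}\label{sec:main}

We can now read off the invariants of $D_{2\ell}\subset\SL_3(\bC)$ from the root system $\hat D_{\ell+2}$, its involution $\Sigma$ and the parity $p$.

\begin{theorem}[Mozgovoy--Reineke \cite{MR}]\label{thm:main}
For every $\ell\ge1$,
\[\cA(t)=\Exp\Bigl(\frac{\sum_d\Omega_d(q)t^d}{q-1}\Bigr)\]
with
\[
\Omega_d(q)=\begin{cases}
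q&\text{if }d\in\Delta_+^\re\text{ and }p(d)=0,\\
q&\text{if }d=d'+\Sigma d'\text{ with }d'\in\Delta_+^\re\text{ and }p(d')=1,\\
-q^{1/2}&\text{if }d\in\Delta_+^\re\text{ and }p(d)=1,\\
q(q+\ell+2)&\text{if }d\in\Delta_+^\im,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{remark}[The group $\bZ_2\times\bZ_2$]
For $\ell=1$, a zigzag has three terms and $t^\delta=t_0t_1t_2t_3$. The steps $m=1,2,3,4$ of Proposition \ref{prop:step} split off
\[
F(t_0,t_1)F(t_2,t_3),\quad E(t^\delta),\quad
F(t_0t_2t_3,t_1t_2t_3)F(t_0t_1t_2,t_0t_1t_3),\quad E(t^{2\delta}).
\]
The roots $\alpha_i+\alpha_j+n\delta$ with $i\in\{0,1\}$ and $j\in\{2,3\}$ appear at no finite step. They come from $\cA_\infty$, as does the part $q^2+2q$ of $\Omega_{n\delta}=q^2+3q$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from Lemma \ref{lm:start}, apply Proposition \ref{prop:step} repeatedly, and let $m\to\infty$. This gives
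\[\cA(t)=\cA_\infty\cdot\prod_{m\ge1}\ \prod_{\substack{0\le j\le2\ell\\ j+m\text{ odd}}}\Phi_j^m,\]
with $\cA_\infty$ as in Proposition \ref{prop:limit}. By Lemma \ref{lm:EF}, a factor $E(t^d)$ adds $q$ to $\Omega_d$, and a factor $E(qt^d)$ adds $q^2$. A factor $F(t^d,t^{\Sigma d})$ adds $-q^{1/2}$ to each of $\Omega_d$ and $\Omega_{\Sigma d}$, and adds $q$ to $\Omega_{d+\Sigma d}$.

By Lemma \ref{lm:roots}(2), the factors $\Phi_0^m$ and $\Phi_{2\ell}^m$ give exactly the second and third cases of the theorem. By Lemma \ref{lm:roots}(1), the remaining factors give $q$ for each $d\in\Delta_+^\re$ with $p(d)=0$, give $\ell q+2q+q^2$ for each $d\in\Delta_+^\im$, and give nothing else.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} K.~Behrend, J.~Bryan and B.~Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013), 111--160.

\bibitem{BGP} I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Uspekhi Mat. Nauk \textbf{28} (1973), no.~2, 19--33.

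\bibitem{BBNV} D.~Betea, J.~Bouttier, P.~Nejjar and M.~Vuleti\'c, \emph{The free boundary Schur process and applications I}, Ann. Henri Poincar\'e \textbf{19} (2018), arXiv:1704.05809.

\bibitem{BCC} J.~Bouttier, G.~Chapuy and S.~Corteel, \emph{From Aztec diamonds to pyramids: steep tilings}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5921--5959.

\bibitem{Bri} T.~Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. \textbf{229} (2012), arXiv:1002.4372.

\bibitem{BM} J.~Bryan and A.~Morrison, \emph{Motivic classes of commuting varieties via power structures}, J. Algebraic Geom. \textbf{24} (2015), 183--199.

\bibitem{DR} V.~Dlab and C.~M.~Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. \textbf{6} (1976), no.~173.

\bibitem{FF} W.~Feit and N.~J.~Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. \textbf{27} (1960), 91--94.

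\bibitem{Gin} V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem{HW} J.~He and M.~Wheeler, \emph{Free boundary $q$-Whittaker and Hall--Littlewood processes}, arXiv:2512.02267.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{MMNS} A.~Morrison, S.~Mozgovoy, K.~Nagao and B.~Szendr\H{o}i, \emph{Motivic Donaldson--Thomas invariants of the conifold and the refined topological vertex}, Adv. Math. \textbf{230} (2012), arXiv:1107.5017.

\bibitem{MN} A.~Morrison and K.~Nagao, \emph{Motivic Donaldson--Thomas invariants of toric small crepant resolutions}, arXiv:1110.5976.

\bibitem{Moz} S.~Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.

\bibitem{MR} S.~Mozgovoy and M.~Reineke, \emph{Donaldson--Thomas invariants for $3$-Calabi--Yau varieties of dihedral quotient type}, arXiv:2104.13251.

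\bibitem{Rei} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003), 349--368.

\bibitem{Thomas} R.~P.~Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau $3$-folds, and bundles on $K3$ fibrations}, J. Differential Geom. \textbf{54} (2000), 367--438.

\bibitem{War} S.~O.~Warnaar, \emph{Rogers--Szeg\H{o} polynomials and Hall--Littlewood symmetric functions}, J. Algebra \textbf{303} (2006), 810--830.

\bibitem{Young} B.~Young, with an appendix by J.~Bryan, \emph{Generating functions for colored 3D Young diagrams and the Donaldson--Thomas invariants of orbifolds}, Duke Math. J. \textbf{152} (2010), arXiv:0802.3948.

\end{thebibliography}
\end{document}
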